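# Removing algebraic collapse: a converse to Lauret's convergence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lauret proved that convergence of Lie brackets implies infinitesimal convergence of homogeneous manifolds, and pointed subconvergence if the Lie injectivity radii are bounded below. The converse fails, because brackets can diverge while the geometry converges. We show that this divergence can always be removed by a vanishingly small change of metric that enlarges the symmetry group. The approximation has optimal rates, with constants depending only on the dimension and the order of differentiation. For Einstein metrics, and for pinched positive Ricci curvature, no change of metric is needed. We also drop the hypothesis on the Lie injectivity radius and describe the resulting Gromov–Hausdorff limits.

## 1. Introduction

### Setting

A *model* of dimension $n\ge2$ is a triple $\mathcal M=(\mathfrak g,\mathfrak k,g)$. Here $\mathfrak k\subset\mathfrak g$ are real Lie algebras, $g$ is an inner product on the $n$-dimensional space $V=\mathfrak g/\mathfrak k$, and the isotropy representation embeds $\mathfrak k$ in $\mathfrak{so}(V)$. A model determines a germ of a locally homogeneous space (see [P3]).

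Let $G$ be the simply connected group with Lie algebra $\mathfrak g$, and $K$ the connected subgroup with Lie algebra $\mathfrak k$. If $K$ is closed, the model is *global*, and we call it a *presentation* of $(G/K,g)$. Every simply connected homogeneous manifold has a presentation.

We use two notions of convergence.

* Models converge *algebraically* if their structure constants converge to those of a model, for suitable reductive decompositions $\mathfrak g_k=\mathfrak k_k\oplus\mathfrak p_k$, bases of $\mathfrak k_k$ and orthonormal bases of $\mathfrak p_k$. For global models this is convergence in Lauret's space $\mathcal H_{q,n}$.
* They converge *infinitesimally* if all the tensors $\nabla^jR$ converge in suitable orthonormal frames, where $R$ is the curvature tensor. This is the formulation of Lauret's notion given in [P3].

The *Lie injectivity radius* of $G/K$ is the radius of the largest ball about $0$ in $\mathfrak p$ on which $x\mapsto\exp(x)K$ is an embedding.

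Let $\theta:\mathfrak g\to V$ be the projection. Let $A_X\in\mathfrak{so}(V)$ be the covariant derivative at the origin of the Killing field of $X\in\mathfrak g$. Since $A_Z=Z$ for $Z\in\mathfrak k$, the component of $A_X$ orthogonal to $\mathfrak k$ depends only on $x=\theta X$. Call it $S_x$, and put
$$\sigma(\mathcal M)=|S|.$$
Bounds on $\sigma$ and $|R|$ are equivalent to algebraic precompactness (Lemma 1). A sequence with bounded curvature and $\sigma\to\infty$ is *algebraically collapsed*.

### Previous results

Lauret [L, Theorems 6.12(i) and 6.14] proved that algebraic convergence in $\mathcal H_{q,n}$ implies infinitesimal convergence. It also implies local convergence and pointed subconvergence if the Lie injectivity radii are bounded below. The proof of his partial converse [L, Theorem 6.12(ii)] needs the metrics to converge in the exponential coordinates of the given brackets.

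Böhm and Lafuente [BL, §9] proved an intrinsic converse, assuming that the limits of the Killing fields remain transitive. This assumption excludes algebraic collapse, which they showed does occur.

Pediconi proved $C^{1,\alpha}$ compactness for locally homogeneous spaces of bounded curvature [P2]. He also showed that infinitesimal convergence is equivalent to smooth convergence of certain local representatives, the geometric models [P3]. These theorems give no control of brackets.

For a fixed compact $G/K$, algebraic collapse is studied in [P1]. Krishnan and Pediconi [KP] show that invariant metrics on such a space subconverge to a torus quotient, assuming bounds on the diameter and on all derivatives of curvature. They also use the Cheeger–Fukaya–Gromov symmetrization of collapsed metrics [CFG]. Algebraic collapse, however, can occur with no geometric collapse at all (Example 1).

Böhm, Wang and Ziller [BWZ] proved compactness of the invariant Einstein metrics on a fixed compact $G/K$. Krishnan, Wolff and Zarei [KWZ] proved algebraic precompactness for Einstein torus bundles over a fixed base, for metrics invariant under the right torus action.

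### New results

An *extension* of $(\mathfrak g,\mathfrak k,g)$ is a model $(\mathfrak g',\mathfrak k',g')$ containing $\mathfrak g$ as a subalgebra, with
$$\mathfrak g'=\mathfrak g+\mathfrak k',\qquad \mathfrak g\cap\mathfrak k'=\mathfrak k,\qquad[\mathfrak g',\mathfrak g']=[\mathfrak g,\mathfrak g].$$
If the original model is global, we also require the extension to be global with $G'/K'=G/K$. Thus $g'$ is another $G$-invariant metric on the same space, invariant under the larger group $G'$.

Unless stated otherwise, $C$ depends only on $n$, and $C_m$ only on $n$ and $m$. Unmarked norms and derivatives refer to $g$.

**Theorem A (approximation).** Every model $\mathcal M$ has a chain of successive extensions $\mathcal M=\mathcal M_0,\dots,\mathcal M_l$, with $l\le n(n-1)/2$, that has the following property. If $\Lambda>0$ and $\Lambda^2\ge C|R|$, then some member has $\sigma\le\Lambda$. The first such member $(\mathfrak g',\mathfrak k',g')$ satisfies $|R'|_{g'}\le C|R|$ and
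$$|\nabla^j(g'-g)|\le C_m\,\Lambda^{j-m-2}\,|\nabla^m\mathrm{Ric}|\qquad(m\ge0,\ 0\le j\le m+2).\tag{1}$$

The gap theorem of Böhm, Lafuente and Simon [BLS] states that $|R|\le C|\mathrm{Ric}|$ on homogeneous manifolds. So, for $0<\varepsilon\le1$, every simply connected homogeneous manifold with $|\mathrm{Ric}|\le1$ is $(1+\varepsilon)$-bi-Lipschitz to one presented with $\sigma\le C\varepsilon^{-1/2}$. Example 1 shows that (1), with $j=0$, is optimal up to the constant for every $m$.

**Theorem B (converse to Lauret's theorem).**

(i) Every sequence of $n$-dimensional models with bounded curvature has a subsequence with algebraically convergent extensions $(\mathfrak g_k',\mathfrak k_k',g_k')$ such that $\|g_k'-g_k\|_{C^1(g_k)}\to0$. Moreover $\|g'_k-g_k\|_{C^{m+1}(g_k)}\to0$ for every $m$ such that $|\nabla^m\mathrm{Ric}_k|$ is bounded.

(ii) Let $(M_k,g_k)$ and $(M,g)$ be simply connected homogeneous $n$-manifolds. Then $M_k\to M$ infinitesimally if and only if every subsequence has a further subsequence carrying homogeneous metrics $g_k'$ such that:

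* $\|g_k'-g_k\|_{C^j(g_k)}\to0$ for all $j$;
* presentations of $(M_k,g_k')$ converge algebraically to a presentation of $(M,g)$.

The groups may vary and need not be compact. There is no diameter bound and no non-collapsing assumption. The change of metric is unavoidable in general (Example 1), but not in the following cases.

**Theorem C (bounds without perturbation).**

(i) If $\nabla\mathrm{Ric}=0$, then the model given by the full algebra of Killing fields has $\sigma^2\le C|R|$.

(ii) Every model with $\mathrm{Ric}\ge\kappa g$, $\kappa>0$, has $\sigma^2\le C|R|^2/\kappa$.

(iii) Suppose a global model has $G$ compact semisimple, $|R|\le1$ and $\mathrm{Ric}\ge\kappa g$, $\kappa>0$. Let $g_B$ be the metric induced by minus the Killing form. Then $C^{-1}g_B\le g\le Cg_B$, with $C=C(n,\kappa)$.

By the gap theorem, the metrics in (iii) with $\mathrm{Ric}=g$ in place of the curvature hypotheses satisfy $C(n)^{-1}g_B\le g\le C(n)g_B$. This gives the precompactness of [KWZ] without right torus invariance or a common base. Our constants, unlike theirs, are not explicit.

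**Theorem D (no injectivity hypothesis).** Suppose presentations of $M_k=G_k/K_k$ converge algebraically to a model $(\mathfrak g,\mathfrak k,g)$, not necessarily global.

(i) There is $c>0$, independent of $k$, such that the Lie and Riemannian injectivity radii of $M_k$ are equal whenever either is less than $c$.

(ii) Along a subsequence there are free isometric actions of a torus $T^s$, $s\ge0$, on $M_k$. They commute with $G_k$, and their orbits have diameter tending to $0$. The quotients $M_k/T^s$ converge in the smooth pointed sense to a homogeneous manifold $\bar M$. In particular $M_k\to\bar M$ in the pointed Gromov–Hausdorff sense.

(iii) The universal cover of $\bar M$ is $G/H$, where $H$ is closed and connected with Lie algebra $\mathfrak k\oplus\mathfrak s$. Here $\mathfrak s$ is abelian, has dimension $s$ and centralizes $\mathfrak k$. We have $s=0$ if and only if the Lie injectivity radii are bounded below along the subsequence.

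Theorems B(i) and D together describe the Gromov–Hausdorff limits of all simply connected homogeneous $n$-manifolds with bounded Ricci curvature. After a $C^1$-small change of metric, the collapse is along a free isometric torus action.

When $K$ is not closed, Lauret expected the limit to be locally isometric to $G/\overline K$ [L, §6.5]. Theorem D gives $H\supset\overline K$. Example 2 shows that the inclusion can be strict, so that expectation is false in general.

## 2. Preliminaries

Tensor norms are Hilbert–Schmidt norms, and a dot denotes the derivation action of $\mathfrak{gl}(V)$ on tensors. Invariant tensor fields are identified with $\mathfrak k$-invariant tensors on $V$.

We use Nomizu's standard formulas [KN, Ch. X]. The map $A:\mathfrak g\to\mathfrak{so}(V)$ is the unique linear map satisfying the first of them:
$$\theta[X,Y]=A_X\theta Y-A_Y\theta X,\qquad R(\theta X,\theta Y)=[A_X,A_Y]-A_{[X,Y]}.\tag{2}$$
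For an invariant tensor $T$,
$$\nabla_{\theta X}T=A_X\cdot T=S_{\theta X}\cdot T,\qquad\text{so}\qquad|\nabla^jT|\le C_j\sigma^j|T|.\tag{3}$$
Here the constant also depends on the order of $T$.

By (2), the map $X\mapsto(\theta X,A_X)$ identifies $\mathfrak g$ with $\{(x,S_x+Z):x\in V,\ Z\in\mathfrak k\}$, with bracket
$$[(x,A),(y,F)]=(Ay-Fx,\ [A,F]-R(x,y)).\tag{4}$$
The subspace $\mathfrak p=\{(x,S_x)\}$ is a reductive complement. We use this complement until Section 6.

**Lemma 1.** A sequence of models with $\sigma$ and $|R|$ bounded has an algebraically convergent subsequence. Conversely, under algebraic convergence $\mathfrak k$, $S$ and all $\nabla^jR$ converge.

*Proof.* Identify each $V$ isometrically with $\mathbb R^n$. Along a subsequence, $S_k$, $R_k$ and orthonormal bases of $\mathfrak k_k\subset\mathfrak{so}(n)$ converge. By (4) so do the brackets, and the limiting isotropy representation is faithful.

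Conversely, $A$ depends linearly on the structure constants by (2). The subspaces $\mathfrak k_k\subset\mathfrak{so}(n)$ converge because the limiting representation is faithful. Now use (2) and (3). ∎

**Lemma 2.** Let $g'=g+h$ be another invariant metric, with $|h|\le\frac12$. Then $\Gamma=\nabla'-\nabla$ satisfies $|\Gamma|\le C|\nabla h|\le C\sigma|h|$, and $A'_X=A_X+\Gamma_{\theta X}$. If also $|R|\le\sigma^2$, then
$$|\nabla'^jR'-\nabla^jR|\le C_j\sigma^{j+2}|h|.$$

*Proof.* The first assertions follow from the Koszul formula and (3). As $(1,3)$-tensors, $R'-R$ is a linear expression in $\nabla\Gamma$ plus a quadratic expression in $\Gamma$. This gives the case $j=0$. The other cases follow by induction, using (3) and $\nabla'T=\nabla T+\Gamma\cdot T$. ∎

The structure of flat models is classical. We prove it in the form needed. Let $B$ denote the Killing form.

**Lemma 3.** Suppose $R=0$. Put $\mathfrak b=\ker S$, $\mathfrak a=\mathfrak b^\perp\subset V$ and $\mathfrak h=A(\mathfrak g)=\mathfrak k\oplus S(V)$. Then $\mathfrak h$ annihilates $\mathfrak a$, and $S(V)$ is central in $\mathfrak h$. For $X=(x,S_x)\in\mathfrak p$ and $Y\in\mathfrak g$,
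$$B(X,Y)=-\langle S_x,S_{\theta Y}\rangle.$$
If $x\in\mathfrak a$, then $\operatorname{ad}X=0\oplus S_x$ on $\mathfrak k\oplus\mathfrak p\cong\mathfrak k\oplus V$.

*Proof.* By (4), $\mathfrak h$ is a subalgebra of $\mathfrak{so}(V)$, and $\mathfrak b$ is the ideal of translations in $\mathfrak g$. Hence $\mathfrak h$ preserves $\mathfrak b$ and $\mathfrak a$. The map $c(A_X)=\mathrm{pr}_{\mathfrak a}\theta X$ is a well-defined surjective cocycle $\mathfrak h\to\mathfrak a$ with kernel $\mathfrak k$.

Let $\mathfrak a_1$ be the orthogonal complement in $\mathfrak a$ of the $\mathfrak h$-fixed vectors. A compact Lie algebra has zero first cohomology in an orthogonal module without fixed vectors, by the usual Casimir argument. So the $\mathfrak a_1$-component of $c$ is $F\mapsto Fu$ for some $u\in\mathfrak a_1$. This map is onto $\mathfrak a_1$, while its image is orthogonal to $u$. Therefore $u=0$ and $\mathfrak a_1=0$.

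Thus $\mathfrak h\mathfrak a=0$. The cocycle identity now gives $[\mathfrak h,\mathfrak h]\subset\ker c=\mathfrak k$. So the orthogonal complement $S(V)$ of $\mathfrak k$ in $\mathfrak h$ is central.

Taking traces on $\mathfrak b$ and on $\mathfrak g/\mathfrak b\cong\mathfrak h$ gives $B(X,Y)=\operatorname{tr}(A_XA_Y)+B_{\mathfrak h}(A_X,A_Y)$. The last term vanishes when $A_X$ is central. The formula for $\operatorname{ad}X$ follows from (4), since $S_xV\subset\mathfrak b$. ∎

## 3. Adding one symmetry

**Proposition 4.** There are $\delta,C>0$, depending only on $n$, such that every model with $\sigma>0$ and $|R|\le\delta\sigma^2$ has an extension with $\dim\mathfrak k'=\dim\mathfrak k+1$ and
$$|g'-g|\le C^{m+1}\sigma^{-m-2}|\nabla^m\mathrm{Ric}|\qquad\text{for all }m\ge0.$$

The idea is to find a geodesic direction along which the invariant tensors rotate rapidly. Rounding the eigenvalues of this rotation gives an exact derivation, which we adjoin to $\mathfrak g$. Finding geodesics as eigenvectors of the Killing form is an idea of Kowalski and Szenthe [KS]. Adjoining skew derivations is familiar from Gordon and Wilson [GW].

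*Proof.* The statement is scale invariant. If it is false, there are models with $\sigma_k=1$ and $R_k\to0$ such that the $k$-th has no such extension with $C=k$. It therefore suffices to construct the extensions along a subsequence, with a constant independent of $k$.

By Lemma 1 we may assume that the models converge algebraically to a flat model with $|S^\infty|=1$. We identify the Lie algebras with one vector space by converging bases. We drop the index $k$, mark limits by $\infty$, and pass to subsequences freely. The spaces $\mathfrak a$ and $\mathfrak b$ belong to the limit. In this proof, constants may depend on the sequence but not on $k$ or $m$.

**Step 1: an invariant geodesic field.** For $0\ne Z\in\mathfrak k$, the map $\operatorname{ad}Z$ is nonzero and skew on $\mathfrak k\oplus\mathfrak p$. So $B$ is negative definite on $\mathfrak k$, and the same holds in the limit. Let $\mathfrak m$ be the $B$-orthogonal complement of $\mathfrak k$. Define a symmetric, $\mathfrak k$-equivariant operator $\beta$ on $V$ by
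$$B(X,Y)=-\langle\beta\theta X,\theta Y\rangle\qquad(X\in\mathfrak m,\ Y\in\mathfrak g).$$
By Lemma 3, $\mathfrak m\to\mathfrak p_\infty$ and $\beta\to(S^\infty)^*S^\infty$. So the largest eigenvalue $b$ of $\beta$ has a positive limit, and its eigenspace $W$ subconverges to a subspace of $\mathfrak a$.

We claim that $\mathfrak kW=0$ for large $k$. Otherwise there are $Z\in\mathfrak k$ and a unit vector $w\in W\otimes\mathbb C$ with $Zw=itw$ and $t\ne0$. The lift $Y\in\mathfrak m\otimes\mathbb C$ of $w$ satisfies $[Z,Y]=itY$, so $\operatorname{ad}Y$ is nilpotent.

In the limit, $w\to w_1+iw_2\neq0$ with $w_1,w_2\in\mathfrak a$. By Lemma 3 the operator $S^\infty_{w_1}+iS^\infty_{w_2}$ is nilpotent. It is also normal, because $S^\infty_{w_1}$ and $S^\infty_{w_2}$ are skew and commute. Hence it vanishes. This contradicts the injectivity of $S^\infty$ on $\mathfrak a$, and proves the claim.

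Choose a unit vector $v\in W$, with lift $X\in\mathfrak m$. Then $[\mathfrak k,X]=0$. Write $A=A_X$, and define $E\in\mathfrak{gl}(V)$ by $Ey=S_yv$. Thus $A_Yv=E\theta Y$ for all $Y\in\mathfrak g$. By (2), $\operatorname{ad}X$ induces on $V$ the operator
$$L=A-E.$$
We have $v\to v_\infty\in\mathfrak a$. Hence $E\to0$ by Lemma 3, and $A\to A_\infty=S^\infty_{v_\infty}\neq0$.

For every $Y\in\mathfrak g$,
$$\langle v,A\theta Y\rangle=\langle v,\theta[X,Y]\rangle=-b^{-1}B(X,[X,Y])=0.$$
So $Av=0$. The curvature formula in (2) now gives the Riccati equation
$$R(v,\cdot)v=AE-EL=[A,E]+E^2.\tag{5}$$
Also, (3) and $Av=0$ give by induction
$$\nabla^m_{v,\dots,v}\mathrm{Ric}=(A\,\cdot)^m\mathrm{Ric}.\tag{6}$$

**Step 2: rounding the spectrum.** Let $\Sigma\subset i\mathbb R$ be the spectrum of $A_\infty$. It contains $0$ and satisfies $\Sigma=-\Sigma$. By Lemma 3 it is also the spectrum of $\operatorname{ad}X_\infty$. Choose $\eta>0$ such that every nonzero sum of at most four elements of $\Sigma$, with repetitions allowed, has modulus at least $\eta$.

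Let $f$ be the holomorphic function equal to $s$ on the disc $|z-s|<\eta/10$, for each $s\in\Sigma$. For large $k$, functional calculus defines
$$D=f(\operatorname{ad}X),\qquad\bar D=f(L),\qquad P=f(A).$$
These are real semisimple operators with spectrum in $\Sigma$, and $D$ induces $\bar D$ on $V$. The operator $P$ is skew, commutes with $A$, and kills $v$. Both $P$ and $\bar D$ tend to $A_\infty$.

The operator $D$ is a derivation. Indeed, the generalized eigenspaces of $\operatorname{ad}X$ satisfy $[\mathfrak g_\alpha,\mathfrak g_\gamma]\subset\mathfrak g_{\alpha+\gamma}$. Suppose $\alpha$, $\gamma$ and $\alpha+\gamma$ are all eigenvalues. Then $f(\alpha)+f(\gamma)-f(\alpha+\gamma)$ is a sum of three elements of $\Sigma$ and has modulus less than $\eta$. So it vanishes.

Since $0$ is an eigenvalue and $f(0)=0$, the operator $D$ is a polynomial in $\operatorname{ad}X$ without constant term. Hence $D\mathfrak k=0$ and $D\mathfrak g\subset[\mathfrak g,\mathfrak g]$, and $\bar D$ commutes with $\mathfrak k$. Moreover $\bar D\notin\mathfrak k$ for large $k$, because $A_\infty$ is nonzero and orthogonal to $\mathfrak k_\infty$.

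Let $\Pi_s$ be the spectral projections of $\bar D$ on $V\otimes\mathbb C$. Using the Hermitian extension of $g$, define
$$g'(x,y)=\sum_{s\in\Sigma}\langle\Pi_sx,\Pi_sy\rangle.$$
This is a real inner product on $V$, invariant under $\mathfrak k$ and $\bar D$. The $\Pi_s$ are fixed Lagrange polynomials in $\bar D$, and the same formula with $P$ in place of $\bar D$ returns $g$. Therefore
$$|g'-g|\le C|\bar D-P|.\tag{7}$$

Put $\mathfrak g'=\mathbb RD\ltimes\mathfrak g$ and $\mathfrak k'=\mathbb RD\oplus\mathfrak k$. In the global case, $e^{tD}$ integrates to automorphisms of $G$ fixing $K$ pointwise. Then $K'=\mathbb R\times K$ is closed in $G'=\mathbb R\ltimes G$, and $G'/K'=G/K$. So $(\mathfrak g',\mathfrak k',g')$ is an extension. It remains to estimate $g'-g$.

**Step 3: an estimate by curvature.** For a tensor $T$ of order at most four, write $T=T^0+T^\sharp$, where $T^0$ is the orthogonal projection of $T$ onto $\ker(P\,\cdot)$. The action of $A$ preserves this decomposition. Since $|P\cdot T^\sharp|\ge\eta|T^\sharp|$ and $A-P\to0$, for large $k$ all such $T$ satisfy
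$$|A\cdot T^\sharp|\ge\tfrac\eta2|T^\sharp|.\tag{8}$$

Put $\varepsilon=|R^\sharp|$. Since $Pv=0$, the $\sharp$-part of the left side of (5) has norm at most $\varepsilon$. Also $(E^2)^\sharp=(E^2-(E^0)^2)^\sharp$ has norm at most $2|E||E^\sharp|$. So (5) and (8) give
$$\tfrac\eta2|E^\sharp|\le\varepsilon+2|E||E^\sharp|.$$
As $E\to0$, it follows that $|E^\sharp|\le C\varepsilon$.

The operator $L_0=A-E^0$ commutes with $P$, and $L_0-P\to0$. On the $s$-eigenspace of $P$, its spectrum therefore lies in the disc about $s$. Hence $f(L_0)=P$. By the Cauchy integral formula, $f$ is Lipschitz on matrices near $A_\infty$. Since $L-L_0=-E^\sharp$, this and (7) give
$$|\bar D-P|+|g'-g|\le C\varepsilon.\tag{9}$$

**Step 4: replacing curvature by Ricci curvature.** We claim that $\varepsilon\le C|\mathrm{Ric}^\sharp|$ for large $k$. If not, then along a subsequence $\varepsilon>0$ and $|\mathrm{Ric}^\sharp|=o(\varepsilon)$.

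Regard $R$ as a $(0,4)$-tensor and put $\rho=\bar D\cdot R$. This is an invariant algebraic curvature tensor. By (9) and $R\to0$,
$$\rho=P\cdot R^\sharp+o(\varepsilon).$$
So $\rho/\varepsilon$ subconverges to a nonzero algebraic curvature tensor $\rho_\infty$ in the image of $A_\infty\cdot$. Its Ricci contraction is $\lim P\cdot\mathrm{Ric}^\sharp/\varepsilon=0$.

The maps $e^{tD}$ are automorphisms of the model $(\mathfrak g,\mathfrak k,g')$. Hence the action of $\bar D$ commutes with $\nabla'$ on invariant tensors. Lemma 2 and (9) give
$$\nabla\rho-\bar D\cdot\nabla R=(\nabla-\nabla')\rho+\bar D\cdot(\nabla'-\nabla)R=O(\varepsilon|R|)=o(\varepsilon).$$
The second Bianchi identity is a $\mathrm{GL}(V)$-invariant linear condition, so $\bar D\cdot\nabla R$ satisfies it. Dividing by $\varepsilon$ and using (3), we see that the tensor $x\mapsto S^\infty_x\cdot\rho_\infty$ satisfies it too.

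The operators $S^\infty_x$ are skew and commute. Decompose $\rho_\infty=\sum_\xi\rho^\xi$ over $\mathbb C$, where $\xi\in V^*$ and $S^\infty_x\cdot\rho^\xi=i\xi(x)\rho^\xi$. Each $\rho^\xi$ is an algebraic curvature tensor with zero Ricci contraction.

Each $\xi$ that occurs vanishes on $\mathfrak b$. It is thus dual to a vector of $\mathfrak a$, and is annihilated by $S^\infty(V)$. So the tensors $\xi\otimes\rho^\xi$ have distinct weights, and each satisfies the Bianchi identity separately:
$$\xi_a\rho^\xi_{bcde}+\xi_b\rho^\xi_{cade}+\xi_c\rho^\xi_{abde}=0.$$
Contracting $a$ with $d$ gives $\xi^a\rho^\xi_{bcae}=0$. By the curvature symmetries, the contraction of $\xi$ with any slot of $\rho^\xi$ vanishes. Contracting the displayed identity with $\xi^a$ now gives $|\xi|^2\rho^\xi=0$.

Hence only $\xi=0$ occurs. So $\rho_\infty$ lies in both the kernel and the image of the skew operator $A_\infty\cdot$, and must vanish. This contradiction proves the claim.

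Finally, (9), the claim, (8) and (6) give, for all large $k$ and all $m$ at once,
$$|g'-g|\le C|\mathrm{Ric}^\sharp|\le C(2/\eta)^m|(A\,\cdot)^m\mathrm{Ric}|\le C(2/\eta)^m|\nabla^m\mathrm{Ric}|.\qquad∎$$

## 4. Proofs of Theorems A and B

*Proof of Theorem A.* Decrease $\delta$ so that $\delta\le1$ and Proposition 4, with $m=0$, gives $|g'-g|\le\frac12$. Starting from $\mathcal M_0$, apply the proposition as long as its hypotheses hold. Each step increases $\dim\mathfrak k$, so the process stops after $l\le n(n-1)/2$ steps. At the end, $\delta\sigma_l^2\le|R_l|$.

Write $h_i=g_{i+1}-g_i$. Quantities with index $i$ are measured with $g_i$. By (3) and Proposition 4,
$$|\nabla_i^ah_i|\le C_m\sigma_i^a\min\{1,\ \sigma_i^{-m-2}|\nabla_i^m\mathrm{Ric}_i|\}\qquad(0\le a\le m+2).\tag{10}$$
Lemma 2 then gives $|R_{i+1}|\le C|R_i|$ and $|\nabla_{i+1}^m\mathrm{Ric}_{i+1}|\le C_m|\nabla_i^m\mathrm{Ric}_i|$. Since the number of steps is bounded,
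$$|R_i|\le C|R|,\qquad|\nabla_i^m\mathrm{Ric}_i|\le C_m|\nabla^m\mathrm{Ric}|\qquad\text{for all }i.\tag{11}$$
In particular $\sigma_l^2\le C|R|$. So for $\Lambda$ as in the theorem there is a first index $e$ with $\sigma_e\le\Lambda$.

Fix $m$, and put
$$p=m+2,\qquad t=|\nabla^m\mathrm{Ric}|,\qquad\Lambda_*=\max\{\Lambda,t^{1/p}\}.$$
Estimate (1) is scale invariant, so we may rescale to have $\Lambda_*=1$. Then $\Lambda\le1$ and $t\le1$. We claim that
$$\|h_i\|_{C^p(g_i)}\le C_mt\qquad(i<e).$$
If $\sigma_i\ge1$, this follows from (11) and the second bound in (10). If $\sigma_i<1$, then $\Lambda<\sigma_i<1$, so $t=1$, and the first bound in (10) suffices.

In particular the $h_i$ are bounded in $C^p(g_i)$, and $|h_i|\le\frac12$. Hence the $C^p$ norms defined by $g_0,\dots,g_e$ are uniformly equivalent. Summing over $i$ gives $\|g_e-g\|_{C^p(g)}\le C_mt$. Since $\Lambda^{j-p}\ge1$ for $j\le p$, this proves (1). ∎

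*Proof of Theorem B.* (i) Take the chains of Theorem A. Pass to a subsequence on which their length is constant and, for each $i$, the numbers $\sigma_{k,i}$ either stay bounded or tend to infinity. The last ones stay bounded.

Let $e$ be the first index for which they stay bounded, and take the $e$-th members as the extensions. They subconverge algebraically by (11) and Lemma 1. If $e=0$, then $g'_k=g_k$. Otherwise apply (1) with $\Lambda_k=\frac12\min_{i<e}\sigma_{k,i}$, which tends to infinity.

(ii) Suppose $\|g_k'-g_k\|_{C^j(g_k)}\to0$ for all $j$. Then one of the two sequences converges infinitesimally if and only if the other does, and the limits agree. Together with Lemma 1 this proves sufficiency.

Conversely, infinitesimal convergence bounds all derivatives of curvature. Apply (i) to any presentations of the $M_k$. The algebraic limit $(\mathfrak g_\infty,\mathfrak k_\infty,g_\infty)$ has the same tensors $\nabla^jR$ as $M$. By analyticity it is locally isometric to $M$.

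Since $M$ is analytic and simply connected, local Killing fields extend globally [N]. Since $M$ is complete, they integrate to a transitive action of $G_\infty$. The stabilizer is closed and connected, with Lie algebra $\mathfrak k_\infty$. So the limit is a presentation of $M$. ∎

## 5. Proof of Theorem C

(i) Estimate (1) with $m=1$ gives $g'=g$ for every admissible $\Lambda$. Thus $\mathfrak g'$ consists of Killing fields of $g$. Passing to the full Killing algebra enlarges the isotropy algebra, so it cannot increase $\sigma$.

(ii) An invariant vector field $w$ has constant length and constant divergence. So the Bochner formula reads
$$\mathrm{Ric}(w,w)=\operatorname{div}(\nabla_ww)-\operatorname{tr}\big((\nabla w)^2\big).\tag{12}$$
By (2) and (3), an invariant one-form $\alpha$ has $d\alpha(\theta X,\theta Y)=-\alpha(\theta[X,Y])$. Similarly, an invariant vector field with lift $U\in\mathfrak p$ has divergence $-\operatorname{tr}\operatorname{ad}U$.

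The functional $\operatorname{tr}\operatorname{ad}$ vanishes on $\mathfrak k$ and on $[\mathfrak g,\mathfrak g]$, so it defines a closed invariant one-form. Its dual field $w$ has $\nabla w$ symmetric and $\nabla_ww=0$. Then (12) and $\mathrm{Ric}>0$ force $w=0$. Hence all invariant fields are divergence free, and (12) gives
$$\kappa|\alpha|^2\le|d\alpha|^2\qquad\text{for every invariant one-form }\alpha.\tag{13}$$

Rescale so that $|R|=1$. Then $\kappa\le C$, so we may assume that $\sigma$ exceeds any given dimensional constant. Apply Theorem A with $\Lambda$ a large dimensional constant. The extension has $|g'-g|\le\frac12$, and $S'$, $R'$ and $\Gamma=\nabla'-\nabla$ are bounded by $C$. For $y\in V$, let $y'$ be its lift to $\mathfrak p'$.

Choose a unit vector $x$ with $|S_x|\ge\sigma/\sqrt n$. By Lemma 2, the element $(x,S_x)$ of $\mathfrak g$ decomposes in $\mathfrak g'$ as $x'+Z$, where
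$$Z=S_x+\Gamma_x-S_x'\in\mathfrak k'.$$
For large $\sigma$ we have $\langle Z,S_x\rangle\ge\frac12|S_x|^2$. So the functional $\varphi=\langle\cdot,S_x\rangle/\langle Z,S_x\rangle$ on $\mathfrak k'$ has norm at most $C/\sigma$. It vanishes on $\mathfrak k$, so it extends to $\mathfrak g'$ by zero on $\mathfrak g$. The extension vanishes on $[\mathfrak g',\mathfrak g']$, which lies in $\mathfrak g$.

The one-form $\alpha(y)=\varphi(y')$ is therefore invariant, and $\alpha(x)=-\varphi(Z)=-1$. Moreover
$$d\alpha(y,z)=-\varphi([y',z']_{\mathfrak p'})=\varphi([y',z']_{\mathfrak k'}).$$
The bracket of the extension is bounded by (4), so $|d\alpha|\le C/\sigma$. Now (13) gives $\kappa\le C/\sigma^2$.

(iii) Here constants depend on $n$ and $\kappa$. Only finitely many groups $G$ occur. Give $\mathfrak g=\mathfrak k\oplus\mathfrak p$ the orthogonal sum of the Hilbert–Schmidt product and $g$. By (ii) and (4), the bracket is bounded.

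The group $\operatorname{Ad}K$ acts orthogonally, and $G/K$ has bounded diameter by Myers' theorem. Lifting minimizing geodesics to $G$ therefore gives $\|\operatorname{Ad}a\|\le C$ for all $a\in G$. Averaging over $G$ shows that our inner product is uniformly equivalent to a bi-invariant one, $Q=\sum t_iQ_i$. Here $Q_i$ is minus the Killing form of the simple factor $G_i$.

The bound on the bracket gives $t_i\ge C^{-1}$. It remains to show $t_i\le C$. Let $K_i$ be the projection of $K$ to $G_i$.

Suppose $K_i\ne G_i$. The surjection $G/K\to G_i/K_i$ gives $t_i^{1/2}\operatorname{diam}(G_i/K_i,Q_i)\le C$. This diameter has a positive lower bound depending only on $G_i$. Otherwise some sequence of proper connected subgroups would converge to $G_i$ in the Hausdorff sense. Their Lie algebras would subconverge to a proper ideal, hence to $0$. The subgroups would then be trivial, which is absurd. So $t_i\le C$.

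Suppose $K_i=G_i$. Then some simple ideal $\mathfrak l\subset\mathfrak k$ projects isomorphically onto $\mathfrak g_i$. For $Z\in\mathfrak l$ with projection $Z_i$,
$$t_iQ_i(Z_i,Z_i)\le Q(Z,Z)\le C|Z|^2\le CQ_i(Z_i,Z_i).$$
The last inequality holds because $\mathfrak l$ has only finitely many $n$-dimensional representations up to equivalence. Again $t_i\le C$.

So our inner product is uniformly equivalent to $-B$. Passing to $\mathfrak g/\mathfrak k$ completes the proof. ∎

## 6. Proof of Theorem D

The next proposition does not assume that the action is effective.

**Proposition 5.** Let $K$ be a closed connected subgroup of a connected Lie group $G$. Fix an $\operatorname{Ad}K$-invariant inner product on $\mathfrak g$ with $|[X,Y]|\le\nu|X||Y|$, where $\nu>0$. Put $\mathfrak p=\mathfrak k^\perp$, and give $M=G/K$ the induced metric. Let $r$ be the Lie injectivity radius, and put
$$\Delta=\{Y\in\mathfrak p:\exp Y\in K\},\qquad\ell=\inf\{|Y|:0\ne Y\in\Delta\}.$$

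(a) The elements of $\Delta$ of length less than $1/(2\nu)$ commute with $\mathfrak k$ and with each other, and have skew adjoint maps. If $\mathfrak s$ is spanned by such elements, then $aK\mapsto a\exp(Y)K$ defines a free isometric action of the torus $\mathfrak s/(\mathfrak s\cap\Delta)$. Its one-parameter orbits are geodesics.

(b) There is $c=c(\dim G)>0$ such that
$$\min\{r,c/\nu\}=\min\{\operatorname{inj}M,c/\nu\}=\min\{\ell/2,c/\nu\}.$$

*Proof.* Rescale so that $\nu=1$.

(a) Let $Y\in\Delta$ with $|Y|<\frac12$. Then $\operatorname{ad}Y$ is given by the logarithm series of $\operatorname{Ad}(\exp Y)$. The latter is orthogonal and preserves $\mathfrak k$. So $\operatorname{ad}Y$ is skew and preserves $\mathfrak k$. Hence $[Y,\mathfrak k]\subset\mathfrak k\cap\mathfrak p=0$.

Since $K$ is connected, $\operatorname{Ad}K$ fixes $Y$. For another such element $Y'$ we get $e^{\operatorname{ad}Y'}Y=Y$, and hence $[Y',Y]=0$.

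So the action of $\mathfrak s$ is well defined and isometric, and it commutes with $G$. Every stabilizer equals $\mathfrak s\cap\Delta$. This subgroup is discrete and spans $\mathfrak s$, so it is a lattice. The generating Killing fields have constant length, so their orbits are geodesics.

(b) Put $\psi(x)=\exp(x)K$ and $o=eK$. The pullback $\tilde g=\psi^*g$ on $\mathfrak p$ is given, as in [L, Proposition 6.9], by
$$\tilde g_x(y,y)=\Big|\mathrm{pr}_{\mathfrak p}\frac{1-e^{-\operatorname{ad}x}}{\operatorname{ad}x}\,y\Big|^2.\tag{14}$$
In orthonormal bases the bracket ranges over a compact set. Both (14) and the Baker–Campbell–Hausdorff product $*$ depend analytically on it. The inverse function theorem therefore gives a ball $\mathcal B\subset\mathfrak p$ about $0$ and a number $c<\frac18$, of sizes depending only on $\dim G$, with the following properties.

* On $\mathcal B$ we have $\frac12|y|\le|y|_{\tilde g}\le2|y|$. So $\psi$ is a local isometry of $(\mathcal B,\tilde g)$ into $M$.
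* The $\tilde g$-exponential map at $0$ embeds the ball of radius $10c$ in $\mathcal B$.
* For $x,y\in\mathfrak p$ of length at most $c$, we can write $(-x)*y=Y(x,y)*Z(x,y)$, where $Y\in\mathcal B$ and $Z\in\mathfrak k$ are smooth functions. Moreover $Y(x,y)=0$ exactly when $x=y$.

The last assertion holds because $Y(x,x)=0$ and $\partial_yY$ is the identity at $(0,0)$.

We will use the following observation.

$(\ast)$ *If a path in $\mathcal B$ of $\tilde g$-length $\lambda\le2c$ joins $0$ to a nonzero $Y\in\Delta$, then $\lambda\ge\ell$.*

Indeed, $|Y|\le4c$. By (a), the segment from $0$ to $Y$ is a $\tilde g$-geodesic of length $|Y|$. It is minimizing by the second property. So $\lambda\ge|Y|\ge\ell$.

Suppose $\operatorname{inj}M<c$. There are no conjugate points within distance $c$. By Klingenberg's lemma there is a geodesic loop at $o$ of length $2\operatorname{inj}M$. Its lift to $\mathcal B$ ends at a nonzero element of $\Delta$. By $(\ast)$, $\operatorname{inj}M\ge\ell/2$.

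Suppose $\psi(x)=\psi(y)$ with $x\ne y$ and $|x|,|y|<c$. Follow the path $Y(tx,0)$, $0\le t\le 1$, by the path $Y(x,ty)$. They project to $\exp(-tx)K$ and $\exp(-x)\exp(ty)K$, so their total length is $|x|+|y|$. The endpoint is a nonzero element of $\Delta$. By $(\ast)$, $|x|+|y|\ge\ell$. Thus $r\ge\min\{c,\ell/2\}$.

Finally, suppose $\ell/2<c$, and take $Y\in\Delta$ of length $\ell$. Then $\psi(Y/2)=\psi(-Y/2)$, and both curves $\psi(\pm tY)$ are geodesics. Hence $r\le\ell/2$ and $\operatorname{inj}M\le\ell/2$. ∎

*Proof of Theorem D.* Use the given reductive decompositions, with the Hilbert–Schmidt product on $\mathfrak k_k\subset\mathfrak{so}(n)$. The resulting inner products on $\mathfrak g_k$ converge to an inner product on $\mathfrak g$. So one $\nu$ works for all $k$, and (i) follows from Proposition 5(b).

Let $s\geq 0$ be the largest integer such that, along some subsequence, there are linearly independent $Y_k^1,\dots,Y_k^s\in\Delta_k$ with lengths tending to $0$. Pass to that subsequence. Let $\mathfrak s_k$ be their span, and assume that $\mathfrak s_k\to\mathfrak s$.

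Proposition 5(a) gives free isometric torus actions, with orbits of diameter at most $\sum_i|Y_k^i|\to0$. The quotient is $\bar M_k=G_k/H_k$, where $H_k=K_k\exp\mathfrak s_k$. This group is connected. It is closed, because it is the stabilizer of a compact orbit. The inner product on $\mathfrak g_k$ is $\operatorname{Ad}H_k$-invariant.

We claim that $\operatorname{inj}\bar M_k$ is bounded below. Otherwise Proposition 5(b), applied to $H_k$, gives along a subsequence nonzero vectors $Y_k\in\mathfrak p_k\cap\mathfrak s_k^\perp$ with $Y_k\to0$ and $\exp Y_k\in H_k$. By part (a), $Y_k$ commutes with $\mathfrak s_k$.

Write $\exp Y_k\in\exp(Y'_k)K_k$ with $Y_k'\in\mathfrak s_k$. After subtracting integer multiples of the $Y_k^i$, we have $Y_k'\to0$. Then $Y_k-Y_k'$ lies in $\Delta_k\setminus\mathfrak s_k$ and tends to $0$. This contradicts the maximality of $s$, and proves the claim.

By (14), applied to $H_k$, the metrics of the $\bar M_k$ converge smoothly in exponential coordinates on a fixed ball. By homogeneity, all derivatives of their curvature are bounded. The Cheeger–Gromov compactness theorem gives a complete smooth pointed limit $\bar M$ of a subsequence. It is homogeneous by the Arzelà–Ascoli theorem. This proves (ii).

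The limit of the coordinate metrics is the local quotient determined by $(\mathfrak g,\mathfrak k\oplus\mathfrak s)$. As in the proof of Theorem B(ii), the group $G$ acts transitively on the universal cover of $\bar M$. The stabilizer is closed and connected, with Lie algebra $\mathfrak k\oplus\mathfrak s$. The commutation relations of $\mathfrak s_k$ pass to the limit. The last assertion of (iii) follows from Proposition 5(b) and the definition of $s$. ∎

## 7. Sharpness

**Example 1: the perturbation is necessary, and its size is optimal.** Consider an orthonormal Milnor frame with
$$[e_2,e_3]=0,\qquad[e_3,e_1]=N(1-\varepsilon)e_2,\qquad[e_1,e_2]=N(1+\varepsilon)e_3,$$
where $N>0$ and $0<\varepsilon<1$. It defines a left-invariant metric on $\widetilde{E(2)}\cong\mathbb R^3$. By [M, §4], $S_{e_i}=m_i\,e_i\times(\cdot)$ with $(m_1,m_2,m_3)=(N,N\varepsilon,-N\varepsilon)$. The Ricci eigenvalues are
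$$-2N^2\varepsilon^2,\qquad-2N^2\varepsilon,\qquad2N^2\varepsilon.$$
They are distinct, so the isometry algebra is three-dimensional. Hence every presentation has $N\le\sigma\le3N$. By (3), $|\nabla^mR|\le C_mN^{m+2}\varepsilon$.

Take $\varepsilon=e^{-N}$ and let $N\to\infty$. The metrics are within $O(\varepsilon)$ of flat metrics on $\mathbb R^3$, and they converge infinitesimally to Euclidean space. Yet no presentations of any subsequence converge algebraically. So the change of metric in Theorem B cannot be omitted.

Now let $\varepsilon$ be small and put $\Lambda=N/2$, so that Theorem A applies. Let $g'$ be left-invariant with $|g'-g|\le c\varepsilon$. Its Milnor constants are the eigenvalues of the operator $\mathcal L'$ defined by $[x,y]=\mathcal L'(x\times_{g'}y)$. They differ from those of $g$ by $O(cN\varepsilon)$, and one of them is zero.

For small $c$, the metric $g'$ is therefore of the same form, with $N'>N/2$ and $0<\varepsilon'<1$. All its presentations have $\sigma>\Lambda$. Consequently every extension with $\sigma\le\Lambda$ satisfies
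$$|g'-g|\ge c\varepsilon\ge c_m\Lambda^{-m-2}|\nabla^m\mathrm{Ric}|\qquad\text{for all }m.$$

Theorem C(ii) is also sharp. As $t\to0$, the Berger metrics on $\mathrm{SU}(2)$ with Milnor constants $(t,1/t,1/t)$ have $|R|\asymp1$, $\kappa=t^2/2$ and $\sigma\asymp1/t$.

**Example 2: $H$ can be larger than $\overline K$.** Let $G=\mathrm{SU}(2)^3$, with a bi-invariant metric and maximal torus $T^3=\mathbb R^3/\mathbb Z^3$. Put $\mathfrak k=\mathbb R(1,\sqrt2,0)$.

Choose a line within $1/k$ of $\mathfrak k$ that generates a dense subgroup of $T^3$. A sufficiently close rational line generates a circle $K_k$ that is $1/k$-dense in $T^3$. We may choose these so that $\mathfrak k_k\to\mathfrak k$.

The normal homogeneous spaces $G/K_k$ then converge algebraically to the model with isotropy algebra $\mathfrak k$. For this model, $G/\overline K=S^2\times S^2\times S^3$. But the fibres of $G/K_k\to G/T^3$ have diameter tending to $0$. So the Gromov–Hausdorff limit is $S^2\times S^2\times S^2$, which has smaller dimension.
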